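\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\steps}{\to^{*}}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\size}{size}

\begin{document}

\title{A Shorter Bridge from Branching VASS to Plain VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Branching vector addition systems with states (BVASS) are counter machines in which a rule may add up several configurations, so that computations are trees. Bizi\`ere, Leroux and Sutre proved that the reachability set of a BVASS is always a section of a plain VASS. Their proof orders runs by means of Kruskal's tree theorem, amalgamates them, and rearranges them. We give a short proof that works with configurations only. It consists of four brief lemmas and uses nothing beyond Dickson's lemma and Ramsey's theorem for pairs. It also gives a sharper conclusion: the reachability set is a projection of a VASS reachability set, with no condition on the counters that are projected away.
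\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\parag{Context}
A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to a tuple of counters, which must stay non-negative. A branching VASS (BVASS) also has rules that take several configurations and sum their counters. This model arose in the study of equational tree automata~\cite{VG05} and of linear logic~\cite{GGS04}, among other places. Reachability has long been known to be decidable for VASS~\cite{Mayr84}, whereas a decision procedure for BVASS was announced only this year~\cite{BLS-reach}.

\smallskip

Bizi\`ere, Leroux and Sutre~\cite{BLS-conf,BLS} showed that, once auxiliary counters are allowed, branching does not create new reachability sets. Precisely, the reachability set of a BVASS is a \emph{section} of some VASS: it consists of the configurations that this VASS reaches in designated states with all auxiliary counters empty~\cite[Theorem~5.2]{BLS}. Geometric properties of VASS reachability sets therefore carry over to BVASS.

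\smallskip

The simplest proof that we know of is the one in~\cite{BLS}, which already streamlines the conference version~\cite{BLS-conf}. It defines an embedding between runs, and shows with Higman's lemma and Kruskal's theorem that this is a well-quasi-order (wqo). It then develops a substitution operation on runs and uses it to amalgamate two runs that lie above a third. Amalgamation serves to rearrange runs until their branching depth is bounded. Finally, a VASS simulates the rearranged runs by transferring values between counters.

\parag{Contributions}
We prove the same theorem, for all dimensions and arities, without comparing, amalgamating or rearranging runs. The only information about a run that matters, besides its target, is its number of nodes, and we store this number in an extra counter. To each reachable configuration $\vec c$ we then attach a set $\vec U_{\vec c}$ of reachable configurations and a set $\vec P_{\vec c}$ of vectors. The proof has four steps.
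\begin{itemize}
\item We have $\vec U_{\vec c}+\vec P_{\vec c}\subseteq\vec U_{\vec c}$ (Lemma~\ref{lem:absorb}). This comes from a one-line computation, and it replaces substitution and amalgamation.
\item Finitely many sets $\vec c+\vec P_{\vec c}$ cover the reachability set (Lemma~\ref{lem:cover}). One minimal bad sequence of configurations replaces the wqo on runs and the two embedding theorems behind it.
\item Boundedly many rounds of branching suffice (Lemma~\ref{lem:layers}). The rearrangement of runs becomes the replacement of a pair $(\vec b+\vec v,\vec z)$ by $(\vec b,\vec z+\vec v)$.
\item A VASS can simulate each round (Lemma~\ref{lem:vass}). It keeps a running sum instead of transferring values, so its auxiliary counters need not be empty at the end. This is why we obtain a projection as well as a section (Theorem~\ref{thm:main}).
\end{itemize}

\parag{Related Work}
The overall plan is that of~\cite{BLS-conf,BLS}. In particular, Lemma~\ref{lem:layers} takes from~\cite[Lemma~4.1]{BLS} the ideas of moving work to a sibling at constant total size, of treating finitely many configurations as constants, and of counting the basis elements that occur below a node. A similar count appears in a proof of Parikh's theorem~\cite{EGKL11}. Our contribution is to show that the plan can be carried out without the theory of runs on which it was built.

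The other ingredients also have precedents. The wqo on VASS runs is due to Jan\v{c}ar~\cite{Jancar90}. The sets $\vec P_{\vec c}$ are a branching version of the periodic sets that Leroux obtains by composing transformer relations along a VASS run~\cite{Leroux11,Leroux12}. The computation in Lemma~\ref{lem:absorb} is the usual proof that such relations are closed under addition, see also~\cite{BLS-forward}. Steps along one branch, with reachable configurations on the side, are also used in~\cite{BLS-reach}. Minimal bad sequences come from Nash-Williams' proof of Kruskal's theorem~\cite{NW63}, and Ramsey's theorem is the standard way to handle relations that need not be transitive~\cite{VB93}. Sections are studied in~\cite{CCLP17}. None of these results is assumed below, except for the two classical facts stated in Section~\ref{sec:tools}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}

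We write $[1,k]$ for $\{1,\ldots,k\}$. Vectors are added and compared componentwise, and sums of sets are taken elementwise. Given a finite set $Q$ of states, a \emph{configuration} is a pair $q(\vec x)\in Q\times\N^d$. For $\vec v\in\N^d$ we let $q(\vec x)+\vec v\coloneqq q(\vec x+\vec v)$, and we write $\vec c\le\vec c'$ if $\vec c'\in\vec c+\N^d$.

\subsection{Two classical facts}\label{sec:tools}

\emph{Dickson's lemma}~\cite{Dickson13}: if $A$ is finite, then every infinite sequence in $A\times\N^m$ has an infinite subsequence that is constant on $A$ and non-decreasing on $\N^m$.

\smallskip

\emph{Ramsey's theorem}~\cite{Ramsey30}: if the pairs $i<j$ of an infinite set $I\subseteq\N$ are coloured with finitely many colours, then $I$ has an infinite subset whose pairs all have the same colour.

\subsection{VASS and BVASS}

\parag{VASS}
An \emph{$e$-VASS} $\VV$ has finitely many states, finitely many initial configurations, and finitely many transitions $(p,\vec a,q)$ with $\vec a\in\Z^e$. Such a transition leads from $p(\vec x)$ to $q(\vec x+\vec a)$ provided that $\vec x+\vec a\in\N^e$. The set of configurations reachable from the initial ones is $\Reach(\VV)$. For a set $Q$ of states of $\VV$ and $d\le e$, we let
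\begin{align*}
  \Sect_d^Q(\VV)&\coloneqq\{q(\vec x)\in Q\times\N^d\mid q(\vec x,\vec 0)\in\Reach(\VV)\},\\
  \Proj_d^Q(\VV)&\coloneqq\{q(\vec x)\in Q\times\N^d\mid q(\vec x,\vec y)\in\Reach(\VV)\text{ for some }\vec y\in\N^{e-d}\}.
\end{align*}
The first set is the \emph{section} denoted $\Sect_{[1,d]}^Q(\VV)$ in~\cite{BLS}. We call the second one a \emph{VASS projection}.

\parag{BVASS}
A \emph{$d$-BVASS} $\BB=(Q,\Delta)$ has a finite set $Q$ of states and a finite set $\Delta\subseteq Q^*\times\Z^d\times Q$ of \emph{rules}. A rule $(p_1\cdots p_k,\vec a,q)$, of \emph{arity} $k\ge0$, \emph{produces} the configuration $q(\vec a+\vec x_1+\cdots+\vec x_k)$ from $p_1(\vec x_1),\ldots,p_k(\vec x_k)$, provided that this sum is in $\N^d$. The \emph{reachability set} $\Reach(\BB)$ is the least set of configurations that is closed under all the rules. Equivalently, it is the set of root labels of \emph{runs}, which are the finite trees in which every node is produced from its children.

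A \emph{decomposition} of $\vec c$ is a rule together with a list of \emph{reachable} configurations from which it produces $\vec c$. We call the entries of this list \emph{children}, and we count them with multiplicity. A configuration is reachable if and only if it has a decomposition.

\parag{Sized BVASS}
A BVASS is \emph{sized} if each of its rules adds $1$ to the last counter. We then write $\size(\vec c)$ for the value of that counter in $\vec c$. In \emph{every} decomposition of $\vec c$, the children have smaller size than $\vec c$. Any BVASS can be made sized by adding one counter.

From here until Theorem~\ref{thm:main}, we fix a sized $d$-BVASS $\BB=(Q,\Delta)$ and let $\vec R\coloneqq\Reach(\BB)$.

\section{Pumping BVASS configurations}\label{sec:pumping}

In this section we define the sets $\vec U_{\vec c}$ and $\vec P_{\vec c}$ and prove their two properties.

\smallskip

For $\vec y,\vec x\in\vec R$, write $\vec y\to\vec x$ if $\vec y$ is a child in some decomposition of $\vec x$. Let $\steps$ be the reflexive and transitive closure of $\to$ on $\vec R$. Adding a vector $\vec v\in\N^d$ to one child adds $\vec v$ to the configuration produced. Hence paths can be shifted:
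\begin{equation}\label{eq:shift}
  \text{if }\vec y\steps\vec x\text{ and }\vec y+\vec v\in\vec R,\text{ then }\vec x+\vec v\in\vec R\text{ and }\vec y+\vec v\steps\vec x+\vec v.
\end{equation}

For each $\vec c\in\vec R$ we fix one decomposition, with rule $\delta_{\vec c}$ and children $\vec c[1],\ldots,\vec c[k]$. By induction on $\size(\vec c)$, we define
\begin{align*}
  \vec M_{\vec c}&\coloneqq\vec P_{\vec c[1]}+\cdots+\vec P_{\vec c[k]}\qquad(\text{which is }\{\vec 0\}\text{ if }k=0),\\
  \vec U_{\vec c}&\coloneqq\{\vec x\in\vec R\mid\vec c+\vec u\steps\vec x\text{ for some }\vec u\in\vec M_{\vec c}\},\\
  \vec P_{\vec c}&\coloneqq\{\vec v\in\N^d\mid\vec c+\vec v\in\vec U_{\vec c}\}.
\end{align*}
Informally, $\vec U_{\vec c}$ is what we obtain by pumping the children of $\vec c$, applying $\delta_{\vec c}$, and then continuing upwards in any way we like. By definition, $\vec U_{\vec c}$ is closed under $\to$, and $\vec c+\vec P_{\vec c}$ is the set of all $\vec x\in\vec U_{\vec c}$ with $\vec c\le\vec x$. Since $\vec c[\ell]+\vec P_{\vec c[\ell]}\subseteq\vec R$ for every $\ell$, applying $\delta_{\vec c}$ shows that $\vec c+\vec M_{\vec c}\subseteq\vec R$. Therefore
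\begin{equation}\label{eq:base}
  \vec c+\vec M_{\vec c}\subseteq\vec U_{\vec c}.
\end{equation}

\begin{lemma}\label{lem:absorb}
  For every $\vec c\in\vec R$, we have $\vec U_{\vec c}+\vec P_{\vec c}\subseteq\vec U_{\vec c}$. In particular, $\vec P_{\vec c}$ is closed under addition.
\end{lemma}

\begin{proof}
  The second assertion follows from the first because $\vec c+\vec P_{\vec c}\subseteq\vec U_{\vec c}$. We argue by induction on $\size(\vec c)$. Each $\vec P_{\vec c[\ell]}$ is closed under addition, hence so is $\vec M_{\vec c}$. Let $\vec x\in\vec U_{\vec c}$ and $\vec v\in\vec P_{\vec c}$. There are $\vec u,\vec u'\in\vec M_{\vec c}$ with $\vec c+\vec u\steps\vec x$ and $\vec c+\vec u'\steps\vec c+\vec v$. By~\eqref{eq:base}, $\vec c+\vec u+\vec u'$ is in $\vec U_{\vec c}$. Using~\eqref{eq:shift}, we shift the second path by $\vec u$ and then the first by $\vec v$, and get
  \[
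    \vec c+\vec u+\vec u'\ \steps\ \vec c+\vec u+\vec v\ \steps\ \vec x+\vec v.
  \]
  Thus $\vec x+\vec v\in\vec U_{\vec c}$.
\end{proof}

\begin{lemma}\label{lem:cover}
  There is a finite set $\vec F\subseteq\vec R$ such that $\vec R=\bigcup_{\vec b\in\vec F}(\vec b+\vec P_{\vec b})$.
\end{lemma}

\begin{proof}
  Call an infinite sequence $\vec c_0,\vec c_1,\ldots$ in $\vec R$ \emph{bad} if $\vec c_j\notin\vec U_{\vec c_i}$ for all $i<j$. Suppose that the lemma fails. Then some infinite sequence in $\vec R$ satisfies $\vec c_j\notin\vec c_i+\vec P_{\vec c_i}$ for all $i<j$. By Dickson's lemma it has a non-decreasing subsequence, and this subsequence is bad.

  We may therefore choose a bad sequence $\vec c_0,\vec c_1,\ldots$ term by term, taking each $\vec c_n$ of least size such that $\vec c_0,\ldots,\vec c_n$ begins some bad sequence. By Dickson's lemma, there is an infinite set $I\subseteq\N$ such that all $\vec c_i$ with $i\in I$ have the same rule $\delta_{\vec c_i}$, of arity $k$ say, and $\vec c_i[\ell]\le\vec c_j[\ell]$ for all $i<j$ in $I$ and all $\ell\in[1,k]$.

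  For each pair $i<j$ in $I$, there is some $\ell$ with $\vec c_j[\ell]\notin\vec U_{\vec c_i[\ell]}$. Otherwise $\vec c_j[\ell]\in\vec c_i[\ell]+\vec P_{\vec c_i[\ell]}$ for every $\ell$, and applying the common rule gives $\vec c_j\in\vec c_i+\vec M_{\vec c_i}\subseteq\vec U_{\vec c_i}$, contrary to badness. By Ramsey's theorem, a single $\ell$ works for all pairs from some infinite subset $\{i_0<i_1<\cdots\}$ of $I$. Now consider
  \[
    \vec c_0,\ \ldots,\ \vec c_{i_0-1},\ \vec c_{i_0}[\ell],\ \vec c_{i_1}[\ell],\ \vec c_{i_2}[\ell],\ \ldots
  \]
  This sequence is bad. Indeed, the only pairs left to check are $\vec c_h,\vec c_{i_n}[\ell]$ with $h<i_0$, and $\vec c_{i_n}[\ell]\in\vec U_{\vec c_h}$ would imply $\vec c_{i_n}\in\vec U_{\vec c_h}$, since $\vec U_{\vec c_h}$ is closed under $\to$. As $\size(\vec c_{i_0}[\ell])<\size(\vec c_{i_0})$, this contradicts the choice of $\vec c_{i_0}$.
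\end{proof}

\section{Letting one sibling carry the load}\label{sec:layers}

Fix a set $\vec F$ as in Lemma~\ref{lem:cover}. We now show that, if the elements of $\vec F$ are available as constants, then $|\vec F|$ rounds of branching generate all of $\vec R$.

\smallskip

For $\vec X\subseteq\vec R$, let $\Post(\vec X)$ be the set of configurations that have a decomposition with all children in $\vec X$. There is an \emph{$\vec F$-step} from $\vec y$ to $\vec x$ if $\vec x$ has a decomposition in which one child is $\vec y$ and all the others are in $\vec F$. We define
\[
  \vec X_0\coloneqq\vec F,\qquad
  \vec X_{n+1}\coloneqq\text{the closure of }\vec F\cup\Post(\vec X_n)\text{ under $\vec F$-steps}.
\]
An immediate induction gives $\vec X_0\subseteq\vec X_1\subseteq\cdots\subseteq\vec R$.

\begin{lemma}\label{lem:layers}
  We have $\vec R=\vec X_{|\vec F|}$.
\end{lemma}

\begin{proof}
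  For $\vec x\in\vec R$, let $T(\vec x)\coloneqq\{\vec b\in\vec F\mid\vec x\in\vec U_{\vec b}\}$. This set is non-empty by Lemma~\ref{lem:cover}, and $\vec y\to\vec x$ implies $T(\vec y)\subseteq T(\vec x)$. We prove by induction on $\size(\vec x)$ that $\vec x\in\vec X_n$, where $n\coloneqq|T(\vec x)|\ge1$. Call a child \emph{large} if it is not in $\vec F$, and take a decomposition of $\vec x$ with as few large children as possible.

  Suppose first that there is exactly one large child $\vec y$. By induction, $\vec y\in\vec X_{|T(\vec y)|}\subseteq\vec X_n$. An $\vec F$-step leads from $\vec y$ to $\vec x$, so $\vec x\in\vec X_n$.

  In the remaining case, we show that all children are in $\vec X_{n-1}$, whence $\vec x\in\Post(\vec X_{n-1})\subseteq\vec X_n$. This is clear for children in $\vec F$. Let $\vec z$ be a large child, and let $\vec y$ be a second one. By Lemma~\ref{lem:cover}, $\vec y=\vec b+\vec v$ with $\vec b\in\vec F$ and $\vec v\in\vec P_{\vec b}$. Note that $\vec b\in T(\vec y)\subseteq T(\vec x)$. If $\vec b$ were in $T(\vec z)$, then $\vec z+\vec v$ would be reachable by Lemma~\ref{lem:absorb}. We could then replace the two children
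  \[
    (\vec b+\vec v,\ \vec z)\qquad\text{by}\qquad(\vec b,\ \vec z+\vec v).
  \]
  This changes neither the states nor the sum of the counters, so it would give a decomposition of $\vec x$ with fewer large children. Hence $T(\vec z)\subseteq T(\vec x)\setminus\{\vec b\}$, and $\vec z\in\vec X_{n-1}$ by induction.
\end{proof}

\begin{example}
  Take one state, only the size counter, and two rules, of arities $0$ and $2$. Runs are the full binary trees, and $\vec R$ is the set of odd numbers. We have $\vec U_1=\vec R$ and $\vec P_1=2\N$, so we may take $\vec F=\{1\}$. The exchange in the proof replaces the children $(y,z)$ by $(1,z+y-1)$. The conclusion $\vec R=\vec X_1$ says that every full binary tree has as many nodes as some comb.
\end{example}

\section{BVASS reachability sets are VASS projections}\label{sec:vass}

It remains to simulate the sets $\vec X_n$ by plain VASS. Observe first that the $\vec F$-steps from reachable configurations are exactly the moves of finitely many VASS transitions, which we call \emph{$\vec F$-transitions}. These are the triples $(p_i,\ \vec a+\sum_{j\ne i}\vec x_j,\ q)$ where $(p_1\cdots p_k,\vec a,q)\in\Delta$, $i\in[1,k]$, and $p_j(\vec x_j)\in\vec F$ for all $j\ne i$.

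\begin{lemma}\label{lem:vass}
  For every $n\in\N$, the set $\vec X_n$ is a VASS projection.
\end{lemma}

\begin{proof}
  The finite set $\vec X_0$ is the reachability set of a VASS without transitions. Assume that $\vec X_n=\Proj_d^Q(\VV)$ for an $e$-VASS $\VV$. By adding a fresh state $\iota$, we may assume that $\iota(\vec 0)$ is the only initial configuration of $\VV$.

  We build a VASS $\WW$ whose counters are $d$ \emph{main} counters followed by $r$ \emph{blocks} of $e$ counters, where $r$ bounds the arities in $\Delta$. It has the states of $Q$, with the $\vec F$-transitions acting on the main counters. It also has a fresh state $s$, and its initial configurations are $s(\vec 0)$ and the elements of $\vec F$, with all blocks empty.

  For each rule $(p_1\cdots p_k,\vec a,q)\in\Delta$, we link $s$ to $q$ by a chain of $k$ fresh copies of $\VV$. The $i$th copy is entered at its state $\iota$ and left at its state $p_i$. The links of the chain have effect zero, except for the last one, which enters $q$ and adds $\vec a$ to the main counters. (If $k=0$, this is the only link.) A transition of $\VV$ with effect $(\vec t,\vec t')\in\Z^d\times\Z^{e-d}$ acts in the $i$th copy by adding $(\vec t,\vec t')$ to block $i$ \emph{and} $\vec t$ to the main counters.

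  Before the last link of a chain, the vector of main counters is always the sum, over all blocks, of their first $d$ counters. It is thus non-negative whenever the blocks are, and it never disables a transition of a copy. So the copies perform $k$ arbitrary and independent runs of $\VV$ ending in $p_1,\ldots,p_k$. The possible values of the main counters just before the last link are therefore exactly the sums $\vec x_1+\cdots+\vec x_k$ with $p_i(\vec x_i)\in\vec X_n$ for all $i$. It follows that, ignoring the blocks, the configurations in which $\WW$ first visits $Q$ are exactly those of $\vec F\cup\Post(\vec X_n)$. From there on, its moves are exactly the $\vec F$-steps. Hence $\Proj_d^Q(\WW)=\vec X_{n+1}$.
\end{proof}

We now drop the assumption that $\BB$ is sized and obtain the main result.

\begin{theorem}\label{thm:main}
  For every $d$-BVASS $\BB=(Q,\Delta)$, there is a VASS $\VV$ such that
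  \[
    \Reach(\BB)=\Proj_d^Q(\VV)=\Sect_d^Q(\VV).
  \]
\end{theorem}

\begin{proof}
  Add to $\BB$ a counter $d+1$ that every rule increments. By Lemmas~\ref{lem:layers} and~\ref{lem:vass}, the reachability set of this sized BVASS is $\Proj_{d+1}^Q(\WW)$ for some VASS $\WW$. The new counter never disables a rule, so $\Reach(\BB)=\Proj_d^Q(\WW)$.

  Obtain $\VV$ from $\WW$ by adding, on each state of $Q$ and for each counter $i>d$, a loop that decrements counter $i$. Omitting these loops from a run of $\VV$ only increases the counters $i>d$, and yields a run of $\WW$. So $\Proj_d^Q(\VV)=\Proj_d^Q(\WW)$. As the loops can empty all those counters, we also have $\Sect_d^Q(\VV)=\Proj_d^Q(\VV)$.
\end{proof}

\begin{remark}
  The uniform bound on Strahler numbers of~\cite[Section~4]{BLS} follows as well. The Strahler number of a leaf is $0$, and that of any other node is the maximum over its children, plus one if this maximum is attained at least twice. Choose $m$ such that every element of $\vec F$ has a run of Strahler number at most $m$. Applying $\Post$ raises such a bound by at most one, and $\vec F$-steps preserve any bound greater than $m$. By Lemma~\ref{lem:layers}, every reachable configuration has a run of Strahler number at most $m+|\vec F|$.
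\end{remark}

\section{Conclusion}\label{sec:conclusion}

Once the size of a run is recorded in a counter, the theorem of Bizi\`ere, Leroux and Sutre follows from two properties of sets of configurations: each $\vec U_{\vec c}$ absorbs $\vec P_{\vec c}$, and finitely many sets $\vec c+\vec P_{\vec c}$ cover the reachability set. The resulting VASS needs no final condition on its auxiliary counters.

Like the original proof, ours does not provide an algorithm that computes the VASS from the BVASS. The only non-effective step is the choice of $\vec F$ in Lemma~\ref{lem:cover}, since the VASS is built explicitly from $\BB$ and $\vec F$. We leave open whether a suitable set $\vec F$ can be computed, a question also raised in~\cite{BLS}.

\end{document}
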